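# A short proof of the optimal consistency–robustness trade-off for matching in the private graph model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colini-Baldeschi, Klumper, Schäfer and Tsikiridis proved that their matching mechanism Boost is group-strategyproof, $(1+1/\gamma)$-consistent and $(1+\gamma)$-robust, and that this trade-off is optimal. We give a short proof of the full theorem, including its error-dependent guarantee, using no outside result. The hardest ingredient is the Dubins–Freedman theorem on deferred acceptance. We prove it by stopping the algorithm at one moment and counting. The welfare bounds follow by summing two inequalities, which also yield the exact worst-case ratio of Boost for every bound on the prediction error.

## 1. The theorem

**Model** [3, 5]. There are finitely many agents $i$ and resources $j$, with public values $v_{ij}>0$. There is also a public matching $P$, the *prediction*. Agent $i$ has a private set $E_i$ of compatible edges $ij$ and declares a set $D_i$. A mechanism outputs a matching $M\subseteq D=\bigcup_i D_i$. Agent $i$ has utility $v_{ij}$ if $ij\in M\cap E_i$, and utility $0$ if there is no such edge.

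A mechanism is *group-strategyproof* if, whatever the others declare, no nonempty set of agents can misreport so that each member gets strictly more than when all members are truthful. It is *strategyproof* if this holds for single agents.

Write $v(F)$ for the total value of an edge set $F$, and $\mathrm{OPT}$ for the largest value of a matching in $D$. The prediction has *error at most $\eta$* if $v(P\cap D)\ge(1-\eta)\mathrm{OPT}$. A mechanism is *$\beta$-robust* if $\mathrm{OPT}\le\beta\, v(M)$ always. It is *$\alpha$-consistent* if $\mathrm{OPT}\le\alpha\, v(M)$ whenever the error is $0$.

**Deferred acceptance** [7]. Each agent has a strictly ordered list of some of the resources. It prefers these to being unmatched, and prefers being unmatched to any other resource. Each resource has a fixed strict ranking of all agents.

Initially no agent is held. In one step, an agent who is not held and has not exhausted its list proposes to the next resource on the list. That resource holds the better of the proposer and its current agent, if it has one, and rejects the other. When no step is possible, the held pairs are output. No proposal is repeated, so the run is finite. The rule for choosing the next proposer plays no role below.

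**Boost** [3]. Fix $\gamma\ge1$ and put
$$\theta_{ij}=\begin{cases}\gamma v_{ij}&\text{if } ij\in P,\\ v_{ij}&\text{otherwise.}\end{cases}$$
Agent $i$ lists its declared resources by decreasing $v_{ij}$. Resource $j$ ranks the agents by decreasing $\theta_{ij}$. Ties are broken by fixed orders that do not depend on the declarations. Boost runs deferred acceptance on these lists and rankings.

**Theorem** ([3, Theorems 4.1 and 3.1]). *Let $\gamma\ge 1$.*

1. *Boost is group-strategyproof.*
2. *If the error is at most $\eta\in[0,1]$, its output $M$ satisfies $\mathrm{OPT}\le g(\eta,\gamma)\,v(M)$, where*
$$g(\eta,\gamma)=\begin{cases}\dfrac{1+\gamma}{\gamma(1-\eta)}&\text{if }\eta\le1-1/\gamma,\\[2mm] 1+\gamma&\text{otherwise.}\end{cases}$$
*In particular, Boost is $(1+1/\gamma)$-consistent and $(1+\gamma)$-robust.*
3. *No deterministic strategyproof mechanism is $(1+1/\gamma)$-consistent and $\beta$-robust with $\beta<1+\gamma$.*

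## 2. Previous proofs and what is new

Without predictions, Dughmi and Ghosh [5] showed that the best ratio of a deterministic strategyproof mechanism is $2$. The only proof I know of the theorem above is the one in [3].

**Part 1.** This rests on the theorem of Dubins and Freedman [4], whose single-agent case is also due to Roth [11]. There are two standard short proofs.

- Gale and Sotomayor [8] use Hwang's Blocking Lemma. This is the proof adapted in [3, Appendix A]. It takes the agents who gain from the manipulation and asks whether they occupy the same resources in the two final matchings. If not, it finds a blocking pair. If so, it goes back to their last proposal and builds a different blocking pair from the agent displaced by that proposal.
- Hatfield and Milgrom [10], and Hatfield and Kojima [9] for groups, pass through auxiliary preference profiles. They need proposer-optimality and the rural hospitals theorem.

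The main contribution here is a proof that needs neither the second blocking-pair construction nor these structural theorems. It examines a single *intermediate* state of the truthful run. In that state one of the gaining agents has just been rejected, so a count gives the contradiction at once.

The set of gaining agents and the idea of looking at a last event come from [8]. The local step is the one Gale and Shapley [7] apply to a *first* rejection to prove proposer-optimality. I have not found the resulting argument in the literature, although for so classical a theorem I cannot rule out that it has been noticed.

**Part 2.** The proof in [3, Lemmas 4.1 and 4.2] constructs two maps from edges to edges, each by case analysis, and then bounds the charge on each edge. The recent analysis of a variant of Boost in [6] also uses such a map. We replace both maps by weights on the vertices. This is standard dual fitting, and stability inequalities are summed in a similar way in [6, Proposition 2], which builds on [1]. See [2] for related welfare questions about stable matchings.

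**Part 3.** We use essentially the instance of [3]. Visiting its three declaration profiles in order removes the case distinction. I claim no new idea for this part.

Section 3 is the entire proof. Section 4 is a by-product that sharpens part 2.

## 3. The proof

Agents go down their lists, and resources only trade up. So every run of deferred acceptance has the following properties.

**(A)** If $i$ prefers $j$ to the resource now holding it, then $j$ has already rejected $i$. The same is true at the end of the run if $i$ prefers $j$ to its outcome.

**(B)** Once $j$ has rejected $i$, it always holds an agent that it ranks above $i$.

Together they give stability:

**(C)** If $i$ prefers $j$ to its outcome, then $j$ ends with an agent that it ranks above $i$.

We write $M(i)$ for the outcome of agent $i$ in a matching $M$.

### Part 1: group-strategyproofness

**Lemma** (Dubins–Freedman). *Let $M$ be the output of deferred acceptance on the true lists. Let $N$ be its output when the agents of a nonempty set $S$ submit arbitrary lists instead. Then some $i\in S$ does not strictly prefer $N(i)$ to $M(i)$.*

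*Proof.* Suppose they all do. Let $X$ be the set of agents $i$ who are rejected by $N(i)$ at some point of the truthful run. By (A), $S\subseteq X$, so $X$ is nonempty. **Stop the truthful run just after the last of these rejections.**

Let $i\in X$ and $j=N(i)$. By (B), $j$ now holds an agent $k$ that it ranks above $i$. We claim that $k\in X$. This is clear if $k\in S$. Otherwise $k$ has the same list in both runs. Since $j$ ends the manipulated run with $i$, whom it ranks below $k$, property (C) for that run shows that $k$ does not prefer $j$ to $N(k)$. As $N(k)\ne j$, agent $k$ prefers $N(k)$ to $j$. By (A), $N(k)$ has already rejected $k$ in the truthful run, so $k\in X$.

Thus the $|X|$ distinct resources $N(i)$, $i\in X$, now hold $|X|$ distinct members of $X$. So every member of $X$ is held. But the one who has just been rejected is not. ∎

In Boost, the resources' rankings do not depend on the declarations. Fix the declarations outside a coalition $S$, and regard the resulting lists as true. A member of $S$ whose utility strictly increases under a misreport receives a truly compatible edge of strictly larger value. It therefore prefers the new outcome according to its true list. By the Lemma, this cannot happen to every member of $S$. ∎

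### Part 2: welfare

Let $a_i$ and $b_j$ be the values of the edges of $M$ at agent $i$ and at resource $j$, with value $0$ at unmatched vertices. Then $\sum_i a_i=\sum_j b_j=v(M)$. We claim that
$$v_{ij}\le a_i+\gamma\, b_j\qquad\text{for } ij\in D, \tag{1}$$
$$v_{ij}\le a_i+b_j/\gamma\qquad\text{for } ij\in P\cap D. \tag{2}$$

Both are clear if $v_{ij}\le a_i$. Otherwise (C) gives an edge $kj\in M$ with $k\ne i$ and $\theta_{ij}\le\theta_{kj}$. Then $v_{ij}\le\theta_{kj}\le\gamma b_j$, which proves (1). If $ij\in P$, then $kj\notin P$ because $P$ is a matching. So $\theta_{ij}\le\theta_{kj}$ reads $\gamma v_{ij}\le b_j$, which proves (2).

Sum (1) over an optimal matching, and sum (2) over the matching $P\cap D$:
$$\mathrm{OPT}\le(1+\gamma)\,v(M),\qquad (1-\eta)\,\mathrm{OPT}\le v(P\cap D)\le(1+1/\gamma)\,v(M).$$
These are the two branches of $g$. ∎

### Part 3: optimality

Take agents $1,2$, resources $r,s$ and the prediction $P=\{1r,2s\}$. For $0<\delta<1$, let
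$$v_{1r}=\gamma-\delta,\qquad v_{1s}=\gamma,\qquad v_{2r}=1,\qquad v_{2s}=1+2\delta.$$
Both agents value $s$ above $r$. Consider a deterministic strategyproof mechanism that is $(1+1/\gamma)$-consistent and $\beta$-robust.

- On $D=\{1r,1s,2s\}$ the prediction is optimal, with value $1+\gamma+\delta>(1+1/\gamma)\gamma$. A matching without $2s$ has value at most $\gamma$. So agent $2$ gets $s$.
- On $D=\{1r,1s,2r,2s\}$ agent $2$ still gets $s$. Otherwise it would gain by hiding $2r$.
- On $D=\{1s,2r,2s\}$ agent $1$ does not get $s$. Otherwise it would gain in the previous profile by hiding $1r$.

In the last profile the output has value at most $1+2\delta$, while $\{1s,2r\}$ has value $1+\gamma$. Hence $\beta\ge(1+\gamma)/(1+2\delta)$. Let $\delta\to0$. ∎

This completes the proof of the theorem.

## 4. A by-product: the exact guarantee of Boost

The authors of [3] ask whether the guarantee $g$ can be improved. It can, without changing the mechanism.

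**Proposition.** *Put $p=1-\eta$. Over all instances with error at most $\eta$ and $\mathrm{OPT}>0$, the infimum of $v(M)/\mathrm{OPT}$ for Boost is*
$$\varphi(p)=\max\left\{\frac1{1+\gamma},\ \ \frac{1+\gamma(\gamma-1)p}{1+\gamma^2},\ \ \frac{\gamma p}{1+\gamma}\right\}.$$

The maximum of the two outer terms is $1/g$. For $\gamma>1$, the middle term is strictly larger exactly when $p_1<p<p_2$, where
$$p_1=\frac1{1+\gamma},\qquad p_2=\frac{1+\gamma}{2\gamma}.$$
For example, at $\gamma=2$ and $\eta=1/2$ the approximation ratio is $5/2$ rather than $3$.

*Proof.* Let $x=v(M\cap P)$ and $y=v(M\setminus P)$. The proof of (1) needs the factor $\gamma$ only at resources covered by $M\cap P$. So, as in [3, Lemma 4.1],
$$\mathrm{OPT}\le(1+\gamma)x+2y.$$
The edges of $(P\cap D)\setminus M$ avoid all vertices of $M\cap P$. Summing (2) over just these edges gives
$$v(P\cap D)\le x+(1+1/\gamma)y.$$
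Add $\gamma(\gamma-1)$ times the second inequality to the first:
$$\mathrm{OPT}+\gamma(\gamma-1)\,v(P\cap D)\le(1+\gamma^2)\,v(M).$$
With part 2, this gives $v(M)\ge\varphi(p)\,\mathrm{OPT}$.

For tightness, put $p_3=1$ and take $\gamma/(1+\gamma)\le t<1$. Each instance below declares the edge $1s$ of value $1$, the edge $1r$ of value $t$, and the further edges shown.

| Instance | Further edges | $P$ | $v(P\cap D)$ | $\mathrm{OPT}$ |
|---|---|---|---|---|
| $I_1$ | $v_{2s}=t\gamma$ | $\{1s\}$ | $1$ | $t(1+\gamma)$ |
| $I_2$ | $v_{2s}=t/\gamma,\ v_{3s}=t$ | $\{1r,2s\}$ | $t(1+1/\gamma)$ | $2t$ |
| $I_3$ | $v_{2s}=t/\gamma$ | $\{1r,2s\}$ | $t(1+1/\gamma)$ | $t(1+1/\gamma)$ |

In each instance Boost outputs $\{1s\}$. So $I_k$ has $v(P\cap D)\ge p_k\,\mathrm{OPT}$ and $v(M)/\mathrm{OPT}=\varphi(p_k)/t$.

The function $\varphi$ is constant on $[0,p_1]$ and affine on each of $[p_1,p_2]$ and $[p_2,p_3]$. If $p\le p_1$, use $I_1$. Otherwise write $p=\lambda p_k+(1-\lambda)p_{k+1}$ with $k\in\{1,2\}$ and $\lambda\in[0,1]$. Take the disjoint union of $I_k$ and $I_{k+1}$, scaled to have optima $\lambda$ and $1-\lambda$, and omit a part of weight $0$. In both cases the error is at most $\eta$ and $v(M)/\mathrm{OPT}=\varphi(p)/t$. Let $t\to1$. ∎

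The Proposition concerns Boost only. I do not claim that $\varphi$ is optimal among all mechanisms at intermediate errors.
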